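# The sketching complexity of hypergraph counting, up to a constant factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a fixed connected hypergraph with at least two edges and fractional vertex cover number $\tau$. We study sketches that distinguish $T$ copies of $H$ from $(1-\varepsilon)T$ copies, with error probability $\delta$, in a bounded-degree hypergraph with $m$ edges on $n$ vertices. We show that the optimal size is
$$\Theta\Big(m\log m\cdot\min\Big\{1,\frac{\log(1/\delta)}{\varepsilon^2T}\Big\}^{1/\tau}\Big)\ \text{bits}$$
whenever $T\le m^{1-\Omega(1)}$ and $m^{1+\Omega(1)}\le n\le m^{O(1)}$. Up to the logarithmic factor, the bound holds as soon as $m/T$ and $n/m$ exceed a constant. This closes the two polynomial gaps in the theorem of Kallaugher, Kapralov and Price: the exponent of $T$ for hypergraphs, and the exponent of $\varepsilon$, which was open even for triangles.

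## 1. The problem and previous results

Fix a connected hypergraph $H=(V,E)$ with $h$ vertices and $k\ge2$ distinct nonempty edges. Fix an integer $d$ at least its maximum degree. Implicit constants may depend on $H$ and $d$. We write $\log=\log_2$ and use the convention $0^0=1$.

A *fractional matching* is a vector $y\in\mathbb R_{\ge0}^E$ with $\sum_{e\ni v}y_e\le1$ for all $v\in V$. By LP duality, the maximum of $\sum_e y_e$ is the fractional vertex cover number $\tau=\tau(H)\ge1$.

A hypergraph $G$ on $[n]$ is *admissible* if it has at most $m$ edges, each of size at most $h$, and maximum degree at most $d$. Let $\#H(G)$ be its number of subhypergraphs isomorphic to $H$. Given $T\ge1$, $0<\varepsilon\le1$ and $0<\delta\le1/3$, the *gap problem* is to distinguish
$$\#H(G)\ge T\ \ (\text{“high”})\qquad\text{from}\qquad \#H(G)\le(1-\varepsilon)T\ \ (\text{“low”}),$$
with error probability at most $\delta$ on each admissible input.

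In a *simultaneous protocol*, the edges of $G$ are partitioned among $k$ players indexed by $E$. Using public randomness, player $e$ sends one of at most $2^{c_e}$ messages to a referee, who answers. A *linear sketch of $c$ bits* applies a public random homomorphism, into an abelian group of order at most $2^c$, to the edge-indicator vector of $G$. A $c$-bit linear sketch, or any $c$-bit mergeable summary, gives a simultaneous protocol with all $c_e=c$.

**Previous bounds.** For constant $\delta$, Kallaugher, Kapralov and Price [KKP] gave a sketch that samples $O(m/(\varepsilon^2T)^{1/\tau})$ edges. For $\varepsilon>T^{-1/2}$ and $m$ at least a constant multiple of $T$, they proved the lower bound
$$\Omega\Big(\max\Big\{\frac{m}{(\varepsilon T)^{1/\mu_2}},\ \frac{m}{(\varepsilon^2T)^{1/\mu_1}}\Big\}\Big)\ \text{bits}.\tag{1}$$
In dual form, $\mu_2$ is the largest weight of a fractional matching with all $y_e\le1/2$, and $\mu_1$ is the largest weight of one with some $y_e=0$. For graphs and constant $\varepsilon$, this is tight up to logarithms. For hypergraphs, both $\mu_1$ and $\mu_2$ can be smaller than $\tau$. For odd cycles, the powers of $\varepsilon$ in the two bounds differ.

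To my knowledge, (1) is still the best general lower bound. Jiang, Liu and Yu [JLY] recently transferred it to turnstile streams of polynomial length. Two-edge patterns are closely related to set intersection, for which sharper bounds, including logarithmic factors, are known in various regimes [ST, PSW, BZ, GZ].

## 2. New results

Throughout, put
$$L=\ln(1/\delta)\ge1,\qquad q=\min\Big\{1,\frac{L}{\varepsilon^2T}\Big\},\qquad K=\min\Big\{\frac mT,\frac nm\Big\}.$$

**Theorem 1 (lower bound).** *There are constants $K_0,\kappa>0$, depending only on $H$, such that the following holds when $K\ge K_0$. Every simultaneous protocol for the gap problem satisfies*
$$\prod_{e\in E}\Big(\frac{c_e}{m\log K}\Big)^{y_e}\ge\kappa q\qquad\text{for every fractional matching }y.$$
*In particular, $\max_ec_e=\Omega(m\,q^{1/\tau}\log K)$.*

**Theorem 2 (upper bound).** *For $T\le m$, there is an $\mathbb F_2$-linear sketch of $O(m\,q^{1/\tau}\log n)$ bits that estimates $\#H(G)$ within $\frac\varepsilon3\max\{T,\#H(G)\}$ with probability at least $1-\delta$. In particular, it solves the gap problem.*

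Theorem 1 is the main contribution. Theorem 2 uses the vertex sampling of [KKP], with a tail bound in place of a variance bound. Together they give:

**Corollary 3.** *Fix $\eta>0$. Let $m$ be large, $T\le m^{1-\eta}$ and $m^{1+\eta}\le n\le m^{O(1)}$. For all $\varepsilon$ and $\delta$, the optimal size of a linear sketch, a mergeable summary, or the longest simultaneous message is $\Theta(m\,q^{1/\tau}\log m)$ bits.*

The following examples have constant $\delta$ and lie in the range of Corollary 3.

| Pattern | $\varepsilon$ | $(\mu_1,\mu_2,\tau)$ | Bound (1) | Optimal size |
|---|---|---|---|---|
| $\{0,1\},\{0,2\},\{0,3\},\{1,2,3\}$ | constant | $(\frac32,\frac32,\frac53)$ | $m/T^{2/3}$ | $m\log m/T^{3/5}$ |
| triangle | $T^{-1/4}$ | $(1,\frac32,\frac32)$ | $m/T^{1/2}$ | $m\log m/T^{1/3}$ |
| triangle | constant | $(1,\frac32,\frac32)$ | $m/T^{2/3}$ | $m\log m/T^{2/3}$ |

Theorem 1 also applies in three other settings.

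* **Join sizes.** In our hard inputs, player $e$ holds a matching relation on the attribute set $e$. So the theorem applies to join size estimation, with a separate budget for each relation.
* **Insertion-only streams.** Let player $f$ send the memory state of a one-pass algorithm run on her edges, and let the others send their whole inputs. Taking $y=\mathbf 1_f$ gives a space bound of $\Omega(mq\log K)$. For bounded-degree triangle counting with $q<1$, in the range of Corollary 3, this matches the $O(mL\log n/(\varepsilon^2T))$ bound of Jayaram and Kallaugher [JK] up to a constant.
* **Turnstile streams.** By [JLY, Theorem 1.1 and its version for promise problems], an $S$-bit algorithm that is correct with high probability on all turnstile streams of sufficiently large polynomial length yields an $O(S)$-bit linear sketch for inputs of polynomially bounded norm. The constant-error case of Theorem 1 therefore applies to such algorithms too.

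Outside the range of Corollary 3, the two theorems differ by a factor $\log n/\log K$. Section 7 shows that $\log K$ cannot be improved in a bound valid for every $H$. I do not determine the logarithmic factor for each individual $H$ outside that range.

**Method.** The hard inputs use the layout of [KKP], with sparse biased bits in place of uniform ones. The main new step is Lemma 4, which bounds the divergence of all the messages by a sum of single-coordinate quantities. It needs no hypercontractivity and loses nothing as the bits become sparse. We then average using Finner's inequality [F]. Beame, Koutris and Suciu [BKS] used the closely related inequality of Friedgut in a similar way, for one-round evaluation of joins.

## 3. A divergence bound for separately compressed rows

Divergences and entropies are in nats. Let $0<\theta\le1/2$ and set
$$\phi(x)=\frac{x-\theta}{\sqrt{\theta(1-\theta)}}\quad(x\in\{0,1\}),\qquad b=\phi(1)=\max|\phi|=\sqrt{\frac{1-\theta}{\theta}}\ge1.$$
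Let $X=(X_{e,i})_{e\in E,\,i\in[B]}$ be a matrix of bits. Under $Q$ its entries are independent Bernoulli$(\theta)$. Given $\rho$ with $|\rho|b^k\le1$, let $P$ have density
$$\Lambda=\prod_{i=1}^BY_i,\qquad Y_i=1+\rho\prod_{e\in E}\phi(X_{e,i})\tag{2}$$
with respect to $Q$. Under $P$ the columns are independent. Since $k\ge2$, each row $X_e$ has the same law under $P$ as under $Q$.

Let $M_e$ be a finite-valued function of $X_e$ and of private randomness. The private random strings are independent of each other and of $X$, and have the same law under $P$ and $Q$. Write $M=(M_e)_{e\in E}$, and define
$$g_{e,i}=\mathbb E_Q\Big[\Big(\mathbb E_Q\big[\phi(X_{e,i})\mid M_e,(X_{e,j})_{j\ne i}\big]\Big)^2\Big]\in[0,1].$$
Call a probability vector $\lambda$ on $E$ *allowed* if all its entries are at most $1/2$, or if it is a point mass.

**Lemma 4.** *For every allowed $\lambda$,*
$$D(P_M\|Q_M)\le\rho^2\sum_{i=1}^B\prod_{e\in E}g_{e,i}^{\,1-\lambda_e}.$$

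*Proof.* Both sides are continuous in $\rho$, so assume $|\rho|b^k<1$. The statement is invariant under reordering the columns. We will choose an order in Step 3.

**Step 1: a martingale.** Define
$$u_{e,i}=\mathbb E_Q[\phi(X_{e,i})\mid M_e,X_{e,<i}],\qquad A_i=1+\rho\prod_eu_{e,i}>0.$$
Let $\mathcal F_i$ be generated by $M$ and the first $i$ columns. The pairs $(X_e,M_e)$ are independent under $Q$, so $\mathbb E_Q[Y_i\mid\mathcal F_{i-1}]=A_i$. Hence $\prod_{j\le i}Y_j/A_j$ is a $Q$-martingale, and
$$\mathbb E_Q\Big[\Lambda\Big/\prod_iA_i\ \Big|\ M\Big]=1.$$
Let $\ell=dP_M/dQ_M$. It follows that
$$\mathbb E_P\Big[\ell(M)\Big/\prod_iA_i\Big]=\mathbb E_Q\Big[\ell(M)\,\Lambda\Big/\prod_iA_i\Big]=\mathbb E_Q\,\ell(M)=1.$$
Jensen's inequality and $\ln(1+x)\le x$ now give
$$D(P_M\|Q_M)=\mathbb E_P\ln\ell(M)\le\sum_i\mathbb E_P\ln A_i\le\rho\sum_i\mathbb E_Q\Big[\Lambda\prod_eu_{e,i}\Big].$$
For $S\subseteq[B]$, put $\phi_S(X_e)=\prod_{j\in S}\phi(X_{e,j})$ and $a_{e,i}(S)=\mathbb E_Q[u_{e,i}\,\phi_S(X_e)]$. Expanding $\Lambda$ and using independence under $Q$, we obtain
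$$D(P_M\|Q_M)\le\sum_i\sum_{S\subseteq[B]}\rho^{|S|+1}\prod_ea_{e,i}(S).\tag{3}$$

**Step 2: the coefficients.** Conditional Jensen gives $\mathbb E_Qu_{e,i}^2\le g_{e,i}$. The functions $\phi_S$ are orthonormal, so Bessel's inequality gives
$$\sum_Sa_{e,i}(S)^2\le g_{e,i}.\tag{4}$$
If $S\subseteq[i-1]$, including $S=\emptyset$, then $a_{e,i}(S)=\mathbb E_Q[\phi(X_{e,i})\phi_S(X_e)]=0$.

Otherwise let $j=\max S\ge i$. Then $u_{e,i}\,\phi_{S\setminus\{j\}}(X_e)$ is a function of $(M_e,X_{e,<j})$. Conditioning on these variables and applying Cauchy–Schwarz,
$$|a_{e,i}(S)|=\big|\mathbb E_Q[u_{e,i}\,\phi_{S\setminus\{j\}}(X_e)\,u_{e,j}]\big|\le b^{|S|-1}\sqrt{g_{e,i}\,g_{e,j}}.\tag{5}$$

**Step 3: all $\lambda_e\le1/2$.** Put $w_i=\prod_eg_{e,i}^{1/2-\lambda_e}$. The number attached to a column does not depend on the order of the columns, so we may assume $w_1\ge\dots\ge w_B$.

Fix $i$ and $S$ with $j=\max S\ge i$. Write $|a_{e,i}(S)|=|a_{e,i}(S)|^{1-2\lambda_e}\,(a_{e,i}(S)^2)^{\lambda_e}$, and apply (5) to the first factor. Since $\sum_e(1-2\lambda_e)=k-2$,
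$$
\begin{aligned}
|\rho|^{|S|+1}\prod_e|a_{e,i}(S)|
&\le\rho^2\,\big(|\rho|b^{k-2}\big)^{|S|-1}\,w_iw_j\prod_e\big(a_{e,i}(S)^2\big)^{\lambda_e}\\
&\le\rho^2w_i^2\prod_e\big(a_{e,i}(S)^2\big)^{\lambda_e}.
\end{aligned}
$$
Sum over $S$, using Hölder's inequality and (4). The $i$th term of (3) is at most
$$\rho^2w_i^2\prod_eg_{e,i}^{\lambda_e}=\rho^2\prod_eg_{e,i}^{1-\lambda_e}.$$

**Step 4: $\lambda$ is the point mass at $f$.** Replace $M_f$ by $(M_f,X_f)$. This cannot decrease the divergence, and it leaves $g_{e,i}$ unchanged for $e\ne f$. Now $u_{f,i}=\phi(X_{f,i})$, so $a_{f,i}(S)$ is $1$ for $S=\{i\}$ and $0$ otherwise. For $e\ne f$ we have $a_{e,i}(\{i\})=\mathbb E_Qu_{e,i}^2\in[0,g_{e,i}]$. So the right side of (3) is at most $\rho^2\sum_i\prod_{e\ne f}g_{e,i}$. ∎

## 4. The hard distribution

### Two facts about fractional matchings

Call a fractional matching $y$ *good* if there is an allowed $\lambda$ with $y_e\le1-\lambda_e$ for all $e$. Every fractional matching has all $y_e\le1$. So one with a zero coordinate is good, using the point mass at that coordinate.

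**Lemma 5.** *Every fractional matching of $H$ is a convex combination of good ones.*

*Proof.* Let $s=\sum_e\min\{1/2,1-y_e\}$. If $s\ge1$, then $\lambda_e=\min\{1/2,1-y_e\}/s$ shows that $y$ is good.

Suppose $s<1$. Since $H$ is connected and $k\ge2$, some two edges intersect. One of them, say $f$, has $y_f\le1/2$. Every other edge has $y_e>1/2$, since otherwise $s\ge1$. So the edges other than $f$ are pairwise disjoint. By connectivity each of them meets $f$, and hence $y_e\le1-y_f$.

Set $y'_f=0$ and $y'_e=y_e/(1-y_f)\le 1$ for $e\ne f$. Then $y=y_f\mathbf 1_f+(1-y_f)y'$. Both $\mathbf 1_f$ and $y'$ are fractional matchings with a zero coordinate. ∎

**Finner's inequality [F].** *Let $(\pi_v)_{v\in V}$ be independent, let $F_e\ge0$ be a bounded function of $(\pi_v)_{v\in e}$, and let $y$ be a fractional matching. Then*
$$\mathbb E\prod_eF_e^{y_e}\le\prod_e(\mathbb EF_e)^{y_e}.\tag{6}$$

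To prove it, integrate out one $\pi_v$ at a time. Since $\sum_{e\ni v}y_e\le1$, Hölder's inequality lets us replace every $F_e$ by its average over $\pi_v$.

### The construction

Take $0<\theta\le1/8$, $0<\gamma\le1$, and integers $B\ge1$ and $N\ge2B$ with $hkN\le n$. Fix disjoint sets $W_v\subseteq[n]$ of size $kN$, one for each $v\in V$. For $e\in E$ and $i\in[N]$, define a label
$$t(e,i)=\begin{cases}i&\text{if }i\le B,\\(e,i)&\text{if }i>B.\end{cases}$$
There are at most $kN$ labels. Independently for each $v$, choose a uniformly random injection $\pi_v$ from the labels to $W_v$. Put
$$J_{e,i}=\{\pi_v(t(e,i)):v\in e\}.$$

Independently of $\pi=(\pi_v)_v$, choose bits $X_{e,i}$ for $e\in E$ and $i\in[N]$. The first $B$ columns follow either $Q$ or the law $P$ of (2), with $\rho=-\gamma b^{-k}$. In both cases the remaining bits are independent Bernoulli$(\theta)$. We keep the names $P$ and $Q$ for the two resulting joint laws.

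Player $e$ receives the unordered edge set
$$G_e=\{J_{e,i}:X_{e,i}=1\},$$
and $G=\bigcup_eG_e$.

For each $i\le B$, the edges $(J_{e,i})_{e\in E}$ form a copy of $H$, and these copies are vertex-disjoint. Each $J_{e,i}$ with $i>B$ is disjoint from all the other potential edges. So $G$ has maximum degree at most $d$. As $H$ is connected and has at least two edges, $\#H(G)$ is the number of all-one columns among the first $B$. Therefore
$$\#H(G)\sim\begin{cases}\mathrm{Bin}(B,\theta^k)&\text{under }Q,\\ \mathrm{Bin}(B,(1-\gamma)\theta^k)&\text{under }P.\end{cases}\tag{7}$$

**Proposition 6.** *Let each $M_e$ be a function of $G_e$ taking at most $2^{c_e}$ values. For every fractional matching $y$,*
$$D(P_M\|Q_M)\le2^k\gamma^2\,B\theta^k\prod_ep_e^{y_e},\qquad\text{where } p_e=\frac{5c_e}{\theta N\log(1/\theta)}.$$

*Proof.* Conditioned on $\pi$, we are in the setting of Lemma 4, with the bits $(X_{e,i})_{i>B}$ as player $e$'s private randomness. The resulting number $g_{e,i}=g_{e,i}(\pi)$ depends only on the list $J_e=(J_{e,j})_{j\le N}$, and hence only on $(\pi_v)_{v\in e}$. We first show that
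$$\mathbb E_\pi\,g_{e,i}\le p_e\qquad\text{for all } i\le B.\tag{8}$$

Fix $e$ and work under $Q$. The $N$ pairs $(J_{e,j},X_{e,j})$ are exchangeable, and $M_e$ is a symmetric function of them. So for $A\subseteq[N]$ and $i\notin A$, the quantity
$$I(X_{e,i};M_e\mid J_e,X_{e,A})=\mathsf H(X_{e,i})-\mathsf H(X_{e,i}\mid M_e,J_e,X_{e,A})$$
depends only on $|A|$. Call it $I_{|A|}$. The sequence $I_0,I_1,\dots$ is nondecreasing, because conditioning reduces entropy. By the chain rule,
$$\sum_{j=0}^{N-1}I_j=I(X_e;M_e\mid J_e)\le c_e\ln2.$$
Hence
$$I_{B-1}\le\frac{c_e\ln2}{N-B+1}\le\frac{2c_e\ln2}{N}.\tag{9}$$

Next we need a weak form of the refined Pinsker inequality of [OW]. Let $\mathrm{kl}$ denote binary divergence. For $r\in[0,1]$, put $r_s=\theta+s(r-\theta)\le\theta+s$. Taylor's formula gives
$$
\mathrm{kl}(r\|\theta)=(r-\theta)^2\int_0^1\frac{(1-s)\,ds}{r_s(1-r_s)}
\ge(r-\theta)^2\int_0^1\frac{1-s}{\theta+s}\,ds
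\ge\frac{(r-\theta)^2}{2}\ln\frac1\theta.
$$
The last step holds because the integral is at least $\ln(1/\theta)-1$ and $\theta\le1/8$.

Apply this to the posterior probability $r=Q(X_{e,i}=1\mid M_e,J_e,X_{e,[B]\setminus\{i\}})$. We get
$$I_{B-1}=\mathbb E\,\mathrm{kl}(r\|\theta)\ge\tfrac12\ln(1/\theta)\,\mathbb E(r-\theta)^2=\tfrac12\ln(1/\theta)\,\theta(1-\theta)\,\mathbb E_\pi g_{e,i}.$$
Together with (9) and $4/(1-\theta)\le5$, this proves (8).

Now let $y$ be good. Apply, in order, convexity of divergence, Lemma 4 together with $g_{e,i}\le1$, and then (6) and (8):
$$D(P_M\|Q_M)\le\mathbb E_\pi D(P_{M|\pi}\|Q_{M|\pi})\le\rho^2\sum_{i\le B}\mathbb E_\pi\prod_eg_{e,i}^{y_e}\le\rho^2B\prod_ep_e^{y_e}.$$
By Lemma 5, taking weighted geometric means extends this bound to every fractional matching. Finally, $\rho^2=\gamma^2(\theta/(1-\theta))^k\le2^k\gamma^2\theta^k$. ∎

## 5. Proof of Theorem 1

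Put $Z=\varepsilon^2T$.

**Reduction to $Z\ge100$.** If $Z<100$, set $T'=\max\{T,100\}$ and $\varepsilon'=10/\sqrt{T'}$. Then $T'\ge T$ and $(1-\varepsilon')T'\le(1-\varepsilon)T$, so the protocol also solves the gap problem for $(T',\varepsilon')$. The new parameters satisfy $Z'=100$, $q'\ge1/100\ge q/100$ and $K'\ge K/100$. After adjusting $K_0$ and $\kappa$, we may therefore assume $Z\ge100$.

**Parameters.** Use the construction with
$$\theta=K^{-1/k},\qquad N=\Big\lfloor\frac m{2k\theta}\Big\rfloor,\qquad B=\lceil(1+\varepsilon)TK\rceil,\qquad\gamma=\min\{1,4\varepsilon\}.$$
Since $\varepsilon T\ge1$, the mean $\mu=B\theta^k=B/K$ satisfies
$$(1+\varepsilon)T\le\mu\le(1+2\varepsilon)T\le3T.$$
In particular $B\le3TK\le3m$. For large $K_0$ we have
$$\theta\le\tfrac18,\qquad N\ge6m\ge2B,\qquad hkN\le hmK^{1/k}\le mK\le n,\qquad\frac m{4k}\le\theta N\le\frac m{2k}.$$
So the construction is valid. Extend the players' message functions arbitrarily to inadmissible inputs, using the same message sets.

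**The protocol distinguishes $P$ from $Q$.** We use three tail bounds.

1. Under both laws, $|G_e|\sim\mathrm{Bin}(N,\theta)$. By Chernoff's bound, $G$ has more than $m$ edges with probability at most $k\exp(-m/(6k))$. Since $m\ge KZ$, this is at most $\exp(-Z)$ for large $K_0$.
2. By (7) and Chernoff's bound, $Q(\#H(G)<T)\le\exp(-(\mu-T)^2/(2\mu))\le\exp(-Z/6)$.
3. If $\gamma=1$, then $\#H(G)=0$ under $P$. Otherwise its mean under $P$ is at most $(1-4\varepsilon)(1+2\varepsilon)T\le(1-2\varepsilon)T$, and its variance is at most $T$. In either case, Chebyshev's inequality gives $P(\#H(G)>(1-\varepsilon)T)\le1/Z$.

Hence the referee answers “low” with probability at least $0.6$ under $P$. Under $Q$ he does so with probability at most
$$\beta=\delta+2\exp(-Z/6)\le0.4.$$
The ratio $\mathrm{kl}(0.6\|\beta)/\ln(1/\beta)$ is positive and continuous on $(0,0.4]$, and tends to $0.6$ as $\beta\to0$. So it is bounded below by an absolute constant. Also
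$$\ln(1/\beta)\ge\max\big\{\ln2.5,\ \min\{L,Z/6\}-\ln3\big\}=\Omega(\min\{L,Z\}).$$
Let $R$ be all the randomness of the protocol. It is independent of the input, so data processing gives
$$\mathbb E_R\,D(P_{M|R}\|Q_{M|R})\ge\mathrm{kl}(0.6\|\beta)=\Omega(\min\{L,Z\})=\Omega(qZ).\tag{10}$$

**Conclusion.** Our parameters give $\gamma^2B\theta^k\le48Z$ and $p_e\le20k^2c_e/(m\log K)$. By Proposition 6, for every value of $R$,
$$D(P_{M|R}\|Q_{M|R})\le48\cdot2^k(20k^2)^k\,Z\prod_e\Big(\frac{c_e}{m\log K}\Big)^{y_e}.$$
Comparing this with (10) proves the product inequality. Taking $y$ of total weight $\tau$ gives $\max_ec_e\ge(\kappa q)^{1/\tau}m\log K$. ∎

## 6. Proof of Theorem 2

We use a standard tail bound (cf. [J]). Let $Y$ be a sum of indicators, with mean $\nu$, that can be partitioned into $\chi$ classes, each consisting of independent variables. Applying Bernstein's inequality to each class with deviation $t/\chi$ gives
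$$\Pr[|Y-\nu|\ge t]\le2\chi\exp\Big(-\frac{t^2}{2\chi^2(\nu+t)}\Big).\tag{11}$$

**Sampling.** Let $(x_v)_{v\in V}$ be an optimal fractional vertex cover. For a large constant $C$, let
$$p=\min\{1,(CL/(\varepsilon^2T))^{1/\tau}\}=O(q^{1/\tau}).$$
Mark each pair $(w,v)\in[n]\times V$ independently with probability $p^{x_v}$. Call a set $f\subseteq[n]$ *kept* if, for some $e\in E$ and some bijection $\sigma:e\to f$, all pairs $(\sigma(v),v)$ with $v\in e$ are marked. Since $\sum_{v\in e}x_v\ge1$, each set is kept with probability at most $k\,h!\,p$.

An *embedding* is an injection $\sigma:V\to[n]$ sending edges of $H$ to edges of $G$. There are $\alpha\,\#H(G)$ embeddings, where $\alpha=|\mathrm{Aut}(H)|$. An embedding *survives* if all pairs $(\sigma(v),v)$ are marked, which has probability $p^\tau$. All edges of a surviving embedding are kept. So the number $Y$ of survivors is determined by the marks and the kept edges of $G$. Our estimate is $Y/(\alpha p^\tau)$.

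**Concentration.** Put $\nu_0=k\,h!\,pm$. If $p=1$, the estimate is exact and at most $\nu_0$ edges of $G$ are kept. Assume now that $p<1$.

Since $H$ is connected and $G$ has bounded degree and edge size, each embedding shares a vertex with $O(1)$ others. Likewise, each edge of $G$ meets $O(1)$ others. Greedy colouring splits each of these two families into $\chi=O(1)$ vertex-disjoint classes, so (11) applies to both.

For the embeddings, take $t=\frac\varepsilon3\alpha p^\tau\max\{T,\#H(G)\}$. The estimate misses the required accuracy with probability at most
$$2\chi\exp\big(-\varepsilon^2p^\tau T/(36\chi^2)\big)=2\chi\exp\big(-CL/(36\chi^2)\big).$$
For the kept edges, take $t=\nu_0$, and note that $\nu_0\ge pm\ge p^\tau\varepsilon^2T=CL$. More than $2\nu_0$ edges of $G$ are kept with probability at most $2\chi\exp(-CL/(4\chi^2))$. For large $C$, both probabilities are at most $\delta/2$.

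**The linear map.** Let $s=\lceil2\nu_0\rceil=O(pm)$. There are at most $n^h$ possible edges. By a union bound over a random matrix, some binary matrix with $O(s\log n)$ rows has no nonzero $2s$-sparse vector in its kernel. Apply this matrix to the edge-indicator vector of $G$, restricted to the kept sets. The resulting map is $\mathbb F_2$-linear, and it determines the kept edges of $G$ whenever there are at most $s$ of them. ∎

## 7. The factor $\log K$ cannot be improved for all patterns

**Proposition 7.** *Let $H$ be the path with two edges, $\delta=1/3$, $\varepsilon^2T\ge1$ and $K\ge K_0$. The optimal linear sketch has $\Theta(m\log K/(\varepsilon^2T))$ bits.*

*Proof.* The lower bound is Theorem 1.

For the upper bound, note that there are $2^{O(s\log(2+r/s))}$ vectors in $\mathbb Z^r$ of $\ell_1$-norm at most an integer $s\ge1$. By a union bound, some linear map modulo a prime in $(2s,4s]$ is injective on them and has $O(s\log(2+r/s))$ output bits. Call it the *recovery map*.

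Sample each vertex independently with probability $p=\min\{1,C/(\varepsilon^2T)\}$, for a large constant $C$. Let $z$ be the vector of degrees of the sampled vertices, counting only edges of size two. It is a linear function of $G$.

The quantity $Y=(\|z\|_2^2-\|z\|_1)/2$ counts the copies of $H$ whose centre is sampled. It has mean $p\,\#H(G)$ and variance $O(p(1-p)\#H(G))$. By the inequalities of Chebyshev and Markov, with probability at least $0.85$ all of the following hold:

* $|Y-p\,\#H(G)|\le\varepsilon p\max\{T,\#H(G)\}/6$;
* $\|z\|_1\le40pm$;
* $z$ has at most $20pn$ coordinates.

Applying the recovery map to $z$ gives a sketch of $O(pm\log(n/m))$ bits.

Alternatively, hash the coordinates of $z$ with independent random signs into $r=\lceil C'pm^2/T\rceil$ buckets, as in CountSketch [CCF]. The resulting vector $z'$ has $\|z'\|_1\le\|z\|_1$. Given $z$ as above, $\|z'\|_2^2$ has mean $\|z\|_2^2$ and variance at most $2\|z\|_2^4/r=O(pT/C')$. Since $\varepsilon^2pT\ge1$, for a large constant $C'$ its error is at most $\varepsilon pT/3$ with probability at least $0.95$.

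Apply the recovery map to $z'$ together with the extra coordinate $\sum_wz_w=\|z\|_1$. This gives a sketch of $O(pm\log(m/T))$ bits that determines $Y$ within $\varepsilon pT/6$.

Both sketches solve the gap problem with probability at least $0.8$. Use the smaller one. ∎

## References

[BKS] P. Beame, P. Koutris, D. Suciu. Communication steps for parallel query processing. PODS 2013; arXiv:1306.5972.

[BZ] M. Braverman, O. Zamir. Optimality of frequency moment estimation. ECCC TR24-175, 2024.

[CCF] M. Charikar, K. Chen, M. Farach-Colton. Finding frequent items in data streams. ICALP 2002.

[F] H. Finner. A generalization of Hölder's inequality and some probability inequalities. *Annals of Probability* 20, 1992.

[GZ] N. Green-Maimon, O. Zamir. Tight bounds for low-error frequency moment estimation and the power of multiple passes. ICALP 2026.

[J] S. Janson. Large deviations for sums of partly dependent random variables. *Random Structures & Algorithms* 24, 2004.

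[JK] R. Jayaram, J. Kallaugher. An optimal algorithm for triangle counting in the stream. arXiv:2105.01785, 2021.

[JLY] C. Jiang, Y. Liu, H. Yu. Turnstile streaming algorithms might (still) as well be linear sketches, for polynomial-length streams. arXiv:2604.22052, 2026.

[KKP] J. Kallaugher, M. Kapralov, E. Price. The sketching complexity of graph and hypergraph counting. FOCS 2018; arXiv:1808.04995.

[OW] E. Ordentlich, M. Weinberger. A distribution dependent refinement of Pinsker's inequality. *IEEE Transactions on Information Theory* 51, 2005.

[PSW] R. Pagh, M. Stöckel, D. Woodruff. Is min-wise hashing optimal for summarizing set intersection? PODS 2014.

[ST] M. Sağlam, G. Tardos. On the communication complexity of sparse set disjointness and exists-equal problems. FOCS 2013; arXiv:1304.1217.
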